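\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{zhang}{Zhang's Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hyper-Kloosterman sums and multiplicative functions]{Coincidences between hyper-Kloosterman sums and multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11L05, 11N64, 11N37, 11D45}
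\keywords{hyper-Kloosterman sum, multiplicative function, polynomial method, twin primes}

\begin{abstract}
Fix integers $n\ge2$ and $a,b\ne0$. For every $\eta\ne0$ and every multiplicative function $f$, we prove that $\kl_n(a,b;m)=\eta f(m)$ holds for at most $\pi(X)+O(X^{\delta+\eps})$ square-free $m\le X$, and for at most $\pi(X/L_k)+O(X^{\delta+\eps})$ of those with $k$ prime factors. Here $L_k$ is the product of the first $k-1$ primes, $\delta=3/5$ for $n=2,3,4,6$, and $\delta=2/3$ for all other $n$. The earlier error terms, due to Zhang, were $Xe^{-2\sqrt{\log X}/n}$ and $X^{1-1/(nk)}$.

For even $n$ and $k\ge3$ we show that $\delta$ cannot be taken below $1/2$. For $n=k=2$ we find the largest possible number of solutions up to $O(1)$. It exceeds $\pi(X/2)$ by the number of products of twin primes up to $X$.
\end{abstract}

\maketitle

\section{Introduction}

For integers $n\ge2$, $a,b$ and $m\ge1$, the hyper-Kloosterman sum is
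\[
\kl_n(a,b;m)=\sum_{\substack{x_1,\dots,x_n \bmod m\\ x_1\cdots x_n\equiv1 \bmod m}}
e\Big(\frac{a(x_1+\dots+x_{n-1})+bx_n}{m}\Big).
\]
It is multiplicative in $m$ up to a twist: for coprime $u$ and $v$,
\begin{equation}\label{eq:twist}
\kl_n(a,b;uv)=\kl_n(a\overline v,b\overline v;u)\,\kl_n(a\overline u,b\overline u;v).
\end{equation}

Katz \cite[Chapter 1]{Kat80} asked whether the numbers $\kl_2(a,1;p)/\sqrt p$ take each sign half of the time, whether they equidistribute, and whether they are the Hecke eigenvalues of a Maass form. Much of the work on these questions allows the modulus a bounded number of prime factors. Fouvry and Michel \cite{FM07} found sign changes among such moduli; see \cite{XL26} for a recent refinement. On the third question, Xi \cite{Xi20} showed that the normalized sums differ from the eigenvalues of any given Hecke--Maass form at many almost primes. Zhang \cite{Zha25} then found that multiplicativity alone forces a much stronger conclusion.

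Let $\Pi_k$ be the set of square-free integers with exactly $k$ prime factors, and let $L_k$ be the product of the first $k-1$ primes. Fix $n\ge2$ and $a,b\ne0$. For $\eta\in\C^*$ and a multiplicative function $f\colon\mathbb N\to\C$, put
\[
R(X)=\{m\le X:\ m\text{ square-free},\ \kl_n(a,b;m)=\eta f(m)\},\qquad R_k(X)=R(X)\cap\Pi_k.
\]

\begin{zhang}[{\cite[Theorems 1.1--1.3]{Zha25}}]
For fixed $k\ge2$, uniformly in $\eta$ and $f$,
\[
|R_k(X)|\le\pi(X/L_k)+O\big(X^{1-\frac1{nk}}\big),\qquad
|R(X)|\le\pi(X)+O\big(Xe^{-2\sqrt{\log X}/n}\big).
\]
If $R(\infty)$ contains all but finitely many primes, then $|R_k(X)|\ll_{\eta,f}X^{1-\frac1{k+1}}$.
\end{zhang}

The main terms cannot be lowered, because each value $f(p)$ can be chosen to solve one equation. The second terms measure the multiplicative relations between sums to different moduli, and they are the subject of this paper. We know of no earlier improvement of them. Put
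\[
\delta_n=\begin{cases}3/5&\text{if }n\in\{2,3,4,6\},\\ 2/3&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix integers $n\ge2$ and $a,b\ne0$, and let $\eps>0$. For all $\eta\in\C^*$, all multiplicative $f$, all $k\ge2$ and all $X\ge1$,
\[
|R_k(X)|\le\pi(X/L_k)+O(X^{\delta_n+\eps}),\qquad |R(X)|\le\pi(X)+O(X^{\delta_n+\eps}).
\]
The implied constants depend only on $n,a,b,\eps$.
\end{theorem}

\begin{rmk}
The exponent $1-\frac1{nk}$ is at least $3/4$ and tends to $1$ as $n$ or $k$ grows. For $R(X)$ no power saving was known. Unlike those of \cite{Zha25}, our constants are not made explicit.
\end{rmk}

The next theorem shows that a second term is really present. Let $M_k(X)$ and $M(X)$ be the maxima of $|R_k(X)|$ and $|R(X)|$ over all $\eta$ and $f$.

\begin{theorem}\label{thm:extremal}
Fix $a,b\ne0$.
\begin{enumerate}
\item If $n=2$, then
\[
M_2(X)=\pi(X/2)+|\{p:\ p\text{ and }p+2\text{ are prime},\ p(p+2)\le X\}|+O(1).
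\]
\item If $n$ is even and $k\ge3$ is fixed, then for large $X$,
\[
M_k(X)-\pi(X/L_k)\gg\frac{\sqrt X}{\log X},\qquad M(X)-\pi(X)\gg\frac{\sqrt X}{\log X}.
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
For the classical Kloosterman sum, $M_2(X)-\pi(X/2)$ is thus bounded if and only if there are finitely many twin primes. For $n=2$ and $k\ge3$ the optimal exponent lies between $1/2$ and $3/5$. We expect it to be $1/2$, but we have not proved this. Lemma~\ref{lem:two} does give the exponent $1/2$ for moduli that split into two factors of size $O(\sqrt X)$.
\end{rmk}

When equality holds at the primes, we obtain the exponent $3/5$ for every $n$, and for all $k\ge2$ together.

\begin{theorem}\label{thm:primes}
Fix $n\ge2$ and $a,b\ne0$. Suppose that $\kl_n(a,b;p)=\eta f(p)$ for all primes $p>p_f$, where $p_f\ge1$. For $X\ge p_f^2$, the set $R(X)$ contains $O(X^{3/5+\eps})$ composite numbers. The implied constant depends only on $n,a,b,\eps$.
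\end{theorem}

\subsection*{Outline of the proof}
We start from Zhang's observation that the factors of a Kloosterman sum at different primes lie in linearly disjoint fields. It lets us treat $f$ as a vector with one component for each prime. A random choice of components (Lemma~\ref{lem:sparse}) makes these vectors sparse. As a result, a factor $u$ of $m\in R(X)$ nearly determines $m$ modulo $u^2$. This handles the moduli with a balanced factorization and those with a very large prime factor, and already gives the exponent $2/3$.

To reach $3/5$ we must count moduli $m=uvw$ with three factors below $X^{2/5}$. Two such moduli with the same $w$ give two rational points in the plane that are close in the first coordinate. If the two moduli are congruent modulo a prime $q$, then the points are congruent modulo $q$ in \emph{both} coordinates. The polynomial method (Lemma~\ref{lem:incidence}) shows that such coincidences are rare.

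Several ideas come from elsewhere. Viewing integers as the edges of a graph on their factors goes back to Erd\H os \cite{Erd38}; see \cite{NV08} for a development that includes hypergraphs. Counting through a residue class modulo $u^2$ is familiar from work on Giuga numbers \cite{LPS09,GS26}. Lemma~\ref{lem:sparse} uses coordinate sampling as in \cite{IM98}. The interpolation on a random subset in Lemma~\ref{lem:incidence} is modelled on the inverse sieve arguments of Helfgott--Venkatesh \cite{HV09} and Walsh \cite{Wal14}.

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:main}, \ref{sec:extremal} and~\ref{sec:primes} prove the three theorems in order. The appendix extends the upper bounds to Zhang's Kloostermanian functions.

\subsection*{Notation and Convention}
We write $e(x)=e^{2\pi ix}$, $\zeta_m=e(1/m)$, and $P^+(m)$ for the largest prime factor of $m$. A bar denotes a modular inverse, and $\|G\|$ is the number of edges of a graph $G$. We assume throughout that $X$ is large. Implied constants never depend on $\eta$ or $f$.

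The notation $Y\lesssim Z$ means $Y\ll_\eps X^\eps Z$ for every $\eps>0$, and \emph{few} means $\lesssim1$. Let $\omega_X\ll\log X/\log\log X$ be the largest number of distinct prime factors of an integer up to $X$. We shall use the following facts freely: $C^{\omega_X}\lesssim1$ for fixed $C$; a non-zero integer of size $X^{O(1)}$ has few divisors; and a set of $O(\log X)$ primes has few subsets with at most $\omega_X$ elements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic properties of hyper-Kloosterman sums}
Write
\[
K(t;m)=\kl_n(at,bt;m),\qquad K(m)=K(1;m),\qquad B=\max\{|ab|,2^n+1\}.
\]
By \eqref{eq:twist}, a square-free $m$ satisfies $K(m)=\prod_{p\mid m}K(\overline{m/p};p)$. Since $K(t;p)\equiv(-1)^{n-1}$ modulo $\zeta_p-1$, this product is non-zero. The numbers $K(t;p)$ with $p\nmid t$ are Galois conjugates. For even $n$, replacing every $x_i$ by $-x_i$ gives
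\begin{equation}\label{eq:even}
K(-t;m)=K(t;m).
\end{equation}

For large $p$, the next lemma extends \cite[Lemma 2.4]{Zha25} from two sums to four. Its proof uses a $p$-adic expansion of the kind employed by Wan \cite{Wan95}.

\begin{lemma}\label{lem:sidon}
Let $p>B$ and $p\nmid t_1t_2t_3t_4$. If
\[
\frac{K(t_1;p)K(t_2;p)}{K(t_3;p)K(t_4;p)}\in\Q,
\]
then $\{t_1^n,t_2^n\}=\{t_3^n,t_4^n\}$ as multisets modulo $p$.
\end{lemma}

\begin{proof}
The quotient has norm $1$, so it equals $\pm1$. As $p-1>2n$, the assignment $\zeta_p\mapsto\sum_{j\le2n}z^j/j!$ defines a ring homomorphism $\Z[\zeta_p]\to\mathbb F_p[z]/(z^{2n+1})$. Apply it to $K(t;p)$ and expand. For $0\le j_i\le2n$, the sum of $x_1^{j_1}\cdots x_n^{j_n}$ over $x_1\cdots x_n=1$ is $(-1)^{n-1}$ if all $j_i$ are equal, and $0$ otherwise. Hence
\[
K(t;p)\mapsto(-1)^{n-1}\big(1+yz^n+2^{-n}y^2z^{2n}\big),\qquad y=a^{n-1}bt^n.
\]
Let $y_i$ correspond to $t_i$. The constant terms show that the quotient is $1$. The coefficients of $z^n$ give $y_1+y_2=y_3+y_4$. Those of $z^{2n}$ then give $(1-2^{1-n})(y_1y_2-y_3y_4)=0$. Since $p>2^n$, we get $y_1y_2=y_3y_4$, and the lemma follows.
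\end{proof}

\begin{lemma}\label{lem:phi}
There are abelian groups $\D_p$, one for each prime, and a homomorphism $\phi\colon\C^*\to\D=\bigoplus_p\D_p$ that maps each $\Q(\zeta_p)^*$ into $\D_p$ with kernel $\Q^*$.
\end{lemma}

\begin{proof}
We have $\Q(\zeta_p)\cap\Q(\zeta_m)=\Q$ for $p\nmid m$. So the natural map $\bigoplus_p\Q(\zeta_p)^*/\Q^*\to\C^*/\Q^*$ is injective. Embed each summand in a divisible group $\D_p$. Then $\D$ is divisible, so the embedding of the direct sum extends to $\C^*/\Q^*$.
\end{proof}

\subsection{Definitions and some preparatory lemmas}
We write $\D$ additively. For $p\nmid x$ and square-free $m$, put
\[
\kappa_p(x)=\phi(K(\overline x;p))\in\D_p,\qquad \kappa(m)=\phi(K(m))=\sum_{p\mid m}\kappa_p(m/p).
\]
Lemma~\ref{lem:sidon} with $t_2=t_4$ gives
\begin{equation}\label{eq:inj}
\kappa_p(x)=\kappa_p(y)\ \Longrightarrow\ x^n\equiv y^n\pmod p\qquad(p>B).
\end{equation}
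Thus, for every $p$, each fibre of $\kappa_p$ contains at most $B$ residue classes. Since $m/p$ modulo $p$ determines $m$ modulo $p^2$, we obtain the following principle for square-free $m\le X$.
\begin{equation}\label{eq:principle}
\parbox{0.8\textwidth}{If $d\mid m$ is given, together with the components of $\kappa(m)$ at the primes dividing $d$, then there are few possibilities for $m$ modulo $d^2$.}
\end{equation}
If $d$ divides an element of $R(X)$, then $f(d)\ne0$, and we put $F(d)=\phi(f(d))$. For every factorization $m=d_1\cdots d_j$ of an element of $R(X)$,
\begin{equation}\label{eq:additive}
\kappa(m)=\phi(\eta)+F(d_1)+\dots+F(d_j).
\end{equation}
The vector $F(d)$ may have very many non-zero components. The next lemma removes this difficulty.

\begin{lemma}\label{lem:sparse}
Let $G$ be a multigraph with at most $X^2$ vertices, and let $\Psi$ map its vertices to $\D$. Suppose that $\Psi(\alpha)-\Psi(\beta)$ has at most $2\omega_X$ non-zero components for each edge $\alpha\beta$. Then there are a subgraph $G'$ with $\|G\|\lesssim\|G'\|$ and a map $\Psi'$ from the vertices to $\D$ such that:
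\begin{enumerate}
\item $\Psi'(\alpha)-\Psi'(\beta)=\Psi(\alpha)-\Psi(\beta)$ for each edge $\alpha\beta$ of $G'$;
\item the set $S(\alpha)$ of primes at which $\Psi'(\alpha)$ is non-zero has at most $10\log X$ elements, for each vertex $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each prime independently with probability $1/2$. Call two vertices equivalent if their images under $\Psi$ agree at all selected primes. The expected proportion of edges that join equivalent vertices is at least $4^{-\omega_X}$. The probability that some two equivalent vertices differ in more than $10\log X$ components is at most $X^42^{-10\log X}\le X^{-2}$. So there is a selection with no such pair, for which the proportion is at least $4^{-\omega_X}-X^{-2}$.

Let $G'$ consist of the edges that join equivalent vertices. Choose a representative $\alpha_0$ of each class, and put $\Psi'(\alpha)=\Psi(\alpha)-\Psi(\alpha_0)$ on that class.
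\end{proof}

From now on a \emph{curve} is a plane curve that is defined and irreducible over $\Q$. By B\'ezout's theorem, a curve of degree $\nu$ that is not absolutely irreducible has at most $\nu^2$ rational points. The height of $(x,y)\in\Q^2$ is that of $(x:y:1)\in\mathbb P^2(\Q)$. We quote two results.

\begin{lemma}[Binyamini--Cluckers--Novikov \cite{BCN24}]\label{lem:bcn}
There is an absolute constant $C$ such that, for $X\ge3$, a curve of degree $\nu$ has at most $C\nu^2X^{2/\nu}(\log X)^C$ rational points of height at most $X$.
\end{lemma}

\begin{lemma}[{Heath-Brown \cite[Theorem 15]{HB06}}]\label{lem:hb}
Let $H\in\Z[x,y]$ be absolutely irreducible of degree $\nu$, and let $Y_1,Y_2\ge2$. Let $T$ be the maximum of $Y_1^iY_2^j$ over the monomials $x^iy^j$ occurring in $H$. The number of integer zeros of $H$ with $|x|\le Y_1$ and $|y|\le Y_2$ is
\[
\ll_{\nu,\eps}T^\eps\exp\Big(\frac{\log Y_1\log Y_2}{\log T}\Big).
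\]
\end{lemma}

\begin{lemma}\label{lem:incidence}
For each $\eps>0$ there is $\nu_0$ with the following property. Let $G$ be a simple bipartite graph between two sets $\cL,\cR\subset\Q^2$ of points of height at most $X$. Suppose that each edge is labelled by a prime $q$ such that its endpoints are $q$-integral and congruent modulo $q$. Let $\mu,M\ge1$, and suppose that for each $\beta\in\cR$:
\begin{enumerate}
\item each label occurs on at most $\mu$ edges at $\beta$;
\item each curve of degree at most $\nu_0$ contains at most $M$ neighbours of $\beta$.
\end{enumerate}
Then
\[
\|G\|\ll_\eps X^\eps\big(M+\sqrt{\mu|\cL|}\big)\big(|\cL|+|\cR|\big).
\]
\end{lemma}

\begin{proof}
Put $s=|\cL|$, $\sigma=\eps/2$, $\nu_0=\lceil4/\sigma\rceil$ and $d_0=2M+X^\sigma\sqrt{\mu s}$. For $d_0\le d\le s$, let $\cR_d$ be the set of $\beta\in\cR$ of degree at least $d$. We shall prove that
\begin{equation}\label{eq:rich}
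|\cR_d|\ll X^{3\sigma}s^2/d^2.
\end{equation}
Summing over dyadic values of $d$ then gives $\|G\|\ll d_0|\cR|+X^{3\sigma}s^2/d_0$, which suffices.

Sample each point of $\cL$ independently with probability $\tau=X^{2\sigma}s/d^2\le1/\mu$, and put $D=\lceil3X^\sigma s/d\rceil$. With probability at least $1/2$ the sample has at most $2D^2/9$ points.

Fix $\beta\in\cR_d$ and a curve $\cC$ of degree at most $\nu_0$. At least $d/2$ neighbours of $\beta$ lie off $\cC$. If $j\le\mu$ of them carry a given label, then one of these is sampled with probability at least $\tau j/2$. These events are independent for different labels. By Chernoff's bound, the following holds except with probability at most $\exp(-\tau d/32)$:
\begin{equation}\label{eq:labels}
\parbox{0.8\textwidth}{the edges from $\beta$ to sampled points off $\cC$ carry at least $\tau d/8\gg X^\sigma D$ distinct labels.}
\end{equation}
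A curve of degree at most $\nu_0$ is determined by any $\nu_0^2+1$ of its points. So there are $X^{O(1)}$ possibilities for $\beta$ and $\cL\cap\cC$. Since $\tau d\ge X^{2\sigma}$, we can fix a sample of at most $2D^2/9$ points for which \eqref{eq:labels} holds for all $\beta$ and $\cC$.

There are at least $D^2/2$ monomials of degree at most $D$. Siegel's lemma therefore gives a non-zero $H\in\Z[x,y]$ of degree at most $D$, with coefficients of size $X^{O(D)}$, that vanishes on the sample. By Gelfond's inequality, every divisor $H_1$ of $H$ in $\Z[x,y]$ also has coefficients of size $X^{O(D)}$. If $H_1(\beta)\ne0$, then the numerator of $H_1(\beta)$ has $O(D\log X)$ prime factors. It is divisible by the label of every edge from $\beta$ to a zero of $H_1$. Comparing with \eqref{eq:labels}, we conclude that if $H_1$ vanishes at all sampled points off some curve of degree at most $\nu_0$, then $H_1$ vanishes on $\cR_d$.

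In particular $H$ vanishes on $\cR_d$. So does the quotient of $H$ by the full power of any irreducible factor of degree at most $\nu_0$. Hence each point of $\cR_d$ lies either on two distinct components of $H=0$, or on a component of degree greater than $\nu_0$. B\'ezout's theorem allows at most $D^2$ points of the first kind. By Lemma~\ref{lem:bcn}, a component of degree $\nu>\nu_0$ contains $O(\nu^2X^\sigma)$ points of $\cR$, so there are $O(X^\sigma D^2)$ points of the second kind. This proves \eqref{eq:rich}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\delta=\delta_n$, and cover $R(X)$ by the following three subsets:
\begin{itemize}
\item $\Sigma^1$ consists of the products of two integers not exceeding $X^\delta$;
\item $\Sigma^2$ consists of the $m$ with $P^+(m)>X^\delta$;
\item $\Sigma^3$ consists of the $m$ with $P^+(m)\le X^{3/5}$ that are not products of two integers not exceeding $X^{3/5}$.
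\end{itemize}
These do cover $R(X)$, since an element with $X^{3/5}<P^+(m)\le X^\delta$ lies in $\Sigma^1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas~\ref{lem:two} and~\ref{lem:three} below give $|\Sigma^1|+|\Sigma^3|\lesssim X^\delta$. Apply Lemma~\ref{lem:large} to $\Sigma^2$ and to $\Sigma^2\cap\Pi_k$. The largest prime factors are at most $X$ in the first case and at most $X/L_k$ in the second. Both estimates follow.
\end{proof}

\subsection{Moduli with two balanced factors}

\begin{lemma}\label{lem:two}
For any finite sets $\mathcal U,\mathcal V$ of positive integers,
\[
|\{(u,v)\in\mathcal U\times\mathcal V:\ uv\in R(X)\}|\lesssim|\mathcal U|+|\mathcal V|.
\]
\end{lemma}

\begin{proof}
Regard the pairs as the edges of a bipartite graph, and discard isolated vertices. Put $\Psi(u)=F(u)+\phi(\eta)$ on $\mathcal U$ and $\Psi(v)=-F(v)$ on $\mathcal V$. By \eqref{eq:additive} and Lemma~\ref{lem:sparse}, it suffices to count the edges of a subgraph on which $\kappa(uv)=\Psi'(u)-\Psi'(v)$.

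For such an edge, let $c$ be the product of the primes of $S(v)$ dividing $u$, and $c'$ the product of the primes of $S(u)$ dividing $v$. Write $u=cu_0$ and $v=c'v_0$. Fix $u$. There are few choices for $c$ and $c'$. At each prime dividing $u_0$, the component of $\kappa(uv)$ equals that of $\Psi'(u)$. By \eqref{eq:principle}, there are few possibilities for $cc'v_0$, and hence for $v_0$, modulo $u_0$. So $u$ lies on few edges with $v_0\le u_0$. In the same way, each $v$ lies on few edges with $u_0\le v_0$.
\end{proof}

\subsection{Moduli with a large prime factor}

\begin{lemma}\label{lem:large}
Every subset $\cA$ of $\Sigma^2$ satisfies $|\cA|\le|\{P^+(m):m\in\cA\}|+O(X^{\delta+\eps})$.
\end{lemma}

\begin{proof}
For each prime $p>X^\delta$, join the integers $u$ with $pu\in\cA$ by a path, and colour its edges with $p$. This gives a multigraph $G$ on integers below $X^{1-\delta}$. We must show that $\|G\|\lesssim X^\delta$. An edge $uu'$ of colour $p$ satisfies
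\[
F(u)-F(u')=\kappa(pu)-\kappa(pu').
\]
Pass to the subgraph given by Lemma~\ref{lem:sparse} with $\Psi=F$. A vertex lies on at most two edges of each colour, so $\lesssim X^{1-\delta}$ edges have $p\in S(u)\cup S(u')$. For the other edges $\kappa_p(u)=\kappa_p(u')$, and \eqref{eq:inj} gives
\[
p\mid u^n-u'^n .
\]

If $\delta=2/3$, there are at most $X^{2/3}$ pairs $u\ne u'$, and each allows fewer than $n$ primes $p$. If $\delta=3/5$, then $p>u+u'$. For $n=2$ there are thus no such edges. For $n=3,4,6$ we must have
\[
u^2+\gamma uu'+u'^2=pj,\qquad\gamma\in\{-1,0,1\},\quad1\le j<3X^{1/5}.
\]
Let $c$ be the product of the prime factors of $u$ that divide $u'$ or lie in $S(u')$. Define $c'$ symmetrically, and write $u=cu_0$, $u'=c'u_0'$. By symmetry it suffices to count the edges with $u_0'\le u_0$.

Fix $u$, $j$ and $\gamma$. There are few choices for $c$ and $c'$. At each prime dividing $u_0$, the component of $\kappa(pu)$ equals that of $\Psi'(u)$. So \eqref{eq:principle} leaves few possibilities for $p$ modulo $u_0$. Now $(c'u_0')^2\equiv pj\pmod{u_0}$, where $u_0$ is square-free and coprime to $c'$. This leaves few values of $u_0'$, and each determines $p$. The number of edges is therefore $\lesssim X^{2/5}X^{1/5}$.
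\end{proof}

\subsection{Moduli with three factors}

\begin{lemma}\label{lem:three}
For every $n\ge2$ we have $|\Sigma^3|\lesssim X^{3/5}$.
\end{lemma}

The proof occupies the rest of this section. We may assume that $|\Sigma^3|>X^{3/5}$.

Let $m\in\Sigma^3$, and multiply its prime factors in decreasing order. Let $w$ be the last partial product not exceeding $X^{3/5}$, let $v$ be the next prime, and put $u=m/(vw)$. Then $vw>X^{3/5}$, so $u<X^{2/5}$. The definition of $\Sigma^3$ forces $uv>X^{3/5}$, so $w<X^{2/5}$ and $v>X^{1/5}$. Every prime factor of $w$ exceeds $v$, and hence $w$ is prime.

At the cost of a factor $O((\log X)^3)$ we restrict to $u\in[U,2U)$, $v\in[V,2V)$ and $w\in[W,2W)$, where $U,V,W$ are powers of $2$. Then
\begin{equation}\label{eq:sizes}
U<X^{2/5},\qquad V\le W<X^{2/5},\qquad VW>\tfrac14X^{3/5},\qquad UVW\le X.
\end{equation}

\medskip\noindent\emph{Step 1. A regular subfamily.}
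We find a set $\cA$ of these $m=uvw$, with $|\Sigma^3|\lesssim|\cA|$, that has the following properties.
\begin{itemize}
\item[(P1)] The primes dividing some $u$, the primes $v$, and the primes $w$ form three disjoint sets.
\item[(P2)] Any two of $u,v,w$ determine $m$.
\item[(P3)] The class of $m$ modulo $v^2$ depends only on $v$, and its class modulo $w^2$ depends only on $w$.
\end{itemize}

For (P1), colour the primes at random with three colours. A given $m$ is coloured correctly with probability at least $3^{-\omega_X}$.

For (P2), let $\Lambda\lesssim1$ be the factor implicit in Lemma~\ref{lem:two}. Call $d$ heavy if more than $2\Lambda$ integers $d'\le X^{2/5}$ satisfy $dd'\in R(X)$. The number $N$ of such pairs $(d,d')$ with $d$ heavy satisfies $N\le\Lambda(X^{2/5}+N/(2\Lambda))$, so $N\lesssim X^{2/5}$. Discard every $m$ for which $uv$, $uw$ or $vw$ is heavy. Each remaining $m$ shares two of its three factors with few others, and a greedy selection gives (P2).

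For (P3), call an ordered pair $m=uvw$, $m'=u'vw'$ discordant if $\kappa_v(uw)\ne\kappa_v(u'w')$. Regard it as an edge between $\alpha=(u,w')$ and $\beta=(u',w)$. With $\Psi(u,w')=F(u)-F(w')$ we have $\Psi(\alpha)-\Psi(\beta)=\kappa(m)-\kappa(m')$. Every edge kept by Lemma~\ref{lem:sparse} has $v\in S(\alpha)\cup S(\beta)$. By (P2), it is determined by $v$ and either endpoint. So there are $\lesssim UW$ discordant pairs.

Let $N_v$ be the number of elements with a given $v$. Call $v$ bad if no value of $\kappa_v(uw)$ is taken by at least half of them. A bad $v$ produces at least $N_v^2/2$ discordant pairs. By Cauchy's inequality,
\[
\sum_{v\text{ bad}}N_v\lesssim(UVW)^{1/2}\le X^{1/2},
\]
and we discard these elements. For every other $v$, at least $N_v/(2B)$ elements lie in one class modulo $v^2$, and we keep only those. Repeating the argument with $v$ and $w$ exchanged gives (P3).

\medskip\noindent\emph{Step 2. The graph of pairs.}
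Put $E=|\cA|$. We may assume that $E\ge16X^{3/5}$. Let $Q=X^{3/5}/W>X^{1/5}$, and let $\mathcal Q$ be the set of primes in $[Q,2Q)$. A non-zero integer of size at most $X$ has at most five divisors in $\mathcal Q$. So there are at least $E|\mathcal Q|/2$ pairs $(m,q)\in\cA\times\mathcal Q$ with $q\nmid m$.

Sort these pairs by $w$, $q$ and the class of $m$ modulo $q$. There are at most $2X^{3/5}|\mathcal Q|$ boxes. By Cauchy's inequality, at least
\[
\frac{E^2|\mathcal Q|}{8X^{3/5}}-E|\mathcal Q|\gg\frac{E^2}{W\log X}
\]
triples $(m,m',q)$ satisfy
\begin{equation}\label{eq:pair}
m=uvw,\qquad m'=u'v'w,\qquad m\ne m',\qquad m\equiv m'\not\equiv0\pmod q.
\end{equation}
Each ordered pair $(m,m')$ occurs at most five times. Label it by one of its primes $q$, and regard it as an edge from the left vertex $\alpha=(u,v')$ to the right vertex $\beta=(u',v)$. By (P2) we have $v\ne v'$, and
\begin{equation}\label{eq:determined}
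\text{an edge is determined by $\beta$ and any one of $u$, $v'$, $w$.}
\end{equation}

Apply Lemma~\ref{lem:sparse} with $\Psi(u,v')=F(u)-F(v')$ on both sides. We retain $\gtrsim E^2/W$ edges, and on them $\kappa(m)-\kappa(m')=\Psi'(\alpha)-\Psi'(\beta)$. For such an edge, let $c$ be the product of the prime factors of $u$ that divide $u'$ or lie in $S(\beta)$. Let $c'$ be the product of the prime factors of $u'$ that divide $u$ or lie in $S(\alpha)$. Write $u=cu_0$ and $u'=c'u_0'$. By (P1), $u_0$ is coprime to $m'$ and $u_0'$ is coprime to $m$.

Given $\alpha$, there are few choices for $c$ and $c'$. At each prime dividing $u_0$, the component of $\kappa(m)$ equals that of $\Psi'(\alpha)$. So \eqref{eq:principle} leaves few choices for $m$ modulo $u_0^2$. The corresponding statements hold for $\beta$. We may therefore refine the endpoints of each edge to
\[
(\alpha,\ c,\ c',\ m\bmod u_0^2)\qquad\text{and}\qquad(\beta,\ c,\ c',\ m'\bmod u_0'^2),
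\]
and the total number of vertices remains $\lesssim UV$. We keep the names $\alpha,\beta$ for the refined vertices. The graph is now a disjoint union of graphs $G_{c,c'}$. We claim that
\begin{equation}\label{eq:goal}
\|G_{c,c'}\|\lesssim X^{1/5}\cdot(\text{number of vertices of }G_{c,c'}).
\end{equation}
This gives $E^2/W\lesssim X^{1/5}UV$, so $E\lesssim X^{3/5}$, and the lemma follows.

To prove \eqref{eq:goal}, fix $c$ and $c'$. Exchanging $m$ and $m'$ if necessary, we assume that $c'\le c$.

\medskip\noindent\emph{Step 3. Vertices as rational points.}
For $d\mid m$, put $\theta_d(m)=\overline{(m/d)}/d\in\Q/\Z$, the inverse being taken modulo $d$. For given $d$, this element and the class of $m$ modulo $d^2$ determine each other. By the Chinese remainder theorem,
\[
\frac1m\equiv\theta_c(m)+\theta_{u_0}(m)+\theta_v(m)+\theta_w(m)\pmod1,
\]
and similarly for $m'$. Put
\[
\vartheta_\alpha=cc'\big(\theta_{u_0}(m)-\theta_{v'}(m')\big),\qquad
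\vartheta_\beta=cc'\big(\theta_{u_0'}(m')-\theta_v(m)\big).
\]
By (P3), these depend only on $\alpha$ and on $\beta$ respectively. Their exact denominators are $A=u_0v'$ and $A'=u_0'v$. Conversely, by (P1) and partial fractions, $\vartheta_\alpha$ determines $\alpha$ and $\vartheta_\beta$ determines $\beta$.

Property (P3) also gives $\theta_w(m)=\theta_w(m')$, and shows that $\ell=(m'-m)/w^2$ is an integer. It satisfies $0<|\ell|<X/W^2$ and $q\mid\ell$. Along each edge we therefore have, modulo $1$,
\begin{equation}\label{eq:difference}
\vartheta_\alpha-\vartheta_\beta=cc'\Big(\frac1m-\frac1{m'}\Big)=\frac{\ell}{AA'}.
\end{equation}
The right side has absolute value at most $\rho=cc'/(UVW)$. By \eqref{eq:sizes}, $\rho\le4U/(VW)\ll X^{-1/5}$.

Divide $\mathbb R/\Z$ into equal arcs of length between $\rho$ and $2\rho$, and fix one arc. Let $\cR$ be the set of right vertices with $\vartheta_\beta$ in this arc. Let $\cL$ be the set of left vertices with $\vartheta_\alpha$ in this arc or in an adjacent one. Then $\cL$ contains all neighbours of $\cR$, and each left vertex belongs to three sets $\cL$. So it suffices to prove that the number of edges between $\cL$ and $\cR$ is
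\begin{equation}\label{eq:local}
\lesssim X^{1/5}(|\cL|+|\cR|).
\end{equation}

Lift the three arcs to an interval inside $[-1,2]$. Then \eqref{eq:difference} holds in $\Q$. Identify the vertices with the points
\[
P_\alpha=(\vartheta_\alpha,\ u/v'),\qquad P_\beta=(\vartheta_\beta,\ u'/v),
\]
which have height at most $X$. Along an edge,
\begin{equation}\label{eq:chart}
P_\alpha=\Big(\vartheta_\beta+cc'\Big(\frac1m-\frac1{m'}\Big),\ \frac{u'}v\cdot\frac m{m'}\Big).
\end{equation}
By \eqref{eq:pair}, the two endpoints are $q$-integral and congruent modulo the label $q$. This is the setting of Lemma~\ref{lem:incidence}, and it remains to bound $|\cL|$, $\mu$ and $M$.

\medskip\noindent\emph{Step 4. The size of $\cL$ and the multiplicity of labels.}
Suppose that two distinct vertices of $\cL$ have the same $v'$. Their terms $\theta_{v'}(m')$ agree by (P3). So their first coordinates differ by a non-zero fraction with denominator less than $4U^2/c^2$. This is impossible, because
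\[
6\rho\le\frac{6c^2}{UVW}<\frac{c^2}{4U^2}
\]
by \eqref{eq:sizes}. Hence $|\cL|\le V\le W$.

Next fix $\beta$ and $\ell$. Write $\vartheta_\alpha=h/A$ and $\vartheta_\beta=h'/A'$, where $(h',A')=1$. By \eqref{eq:difference}, $hA'-h'A=\ell$. This determines $A$ modulo $A'$, and $A$ determines $h$. Since $A<4UV/c\le4UV/c'\le4A'$, there are at most four choices for $\alpha$. A given label $q$ divides at most $2X/(W^2Q)$ values of $\ell$. We may therefore take $\mu=8X^{2/5}/W$, and then
\begin{equation}\label{eq:mu}
\sqrt{\mu|\cL|}\ll X^{1/5}.
\end{equation}

\medskip\noindent\emph{Step 5. Neighbours on a curve of bounded degree.}
Fix $\beta\in\cR$ and a curve of degree at most $\nu_0$. We show that the curve contains $\lesssim X^{1/5}$ neighbours of $\beta$.

The map $(x,y)\mapsto(1/x-1/y,\,x/y)$ is dominant. So by \eqref{eq:chart}, the pairs $(m,m')$ belonging to these neighbours are zeros of a non-zero rational polynomial of bounded degree. It suffices to treat one irreducible factor $H$ of that polynomial, of degree $\nu$ say. We may assume that $H$ vanishes at more than $\nu^2$ of the pairs. Then $H$ is absolutely irreducible, and it is determined up to a scalar by $\nu^2+1$ of the pairs. By Cramer's rule, we may take its coefficients to be integers of size $X^{O(1)}$.

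Suppose first that $H$ has degree at least $2$ in each variable. The vertex $\beta$ fixes $m$ modulo $cv^2$ and $m'$ modulo $c'u_0'^2$. Write $m=m_0+cv^2x$ and $m'=m_0'+c'u_0'^2y$, where $m_0,m_0'$ are the least non-negative residues. Then
\[
0\le x<\frac{4UW}{cV},\qquad0\le y<\frac{4c'VW}U.
\]
The product of these bounds is at most $16W^2$, so one of them is at most $4W$. Apply Lemma~\ref{lem:hb} in the variables $x,y$, enlarging a bound to $2$ if necessary. As $T\ge\max\{Y_1,Y_2\}^2$, the number of pairs is $\lesssim W^{1/2}\le X^{1/5}$.

Suppose next that $H(m,m')=g(m)m'+h(m)$ with $g,h\in\Z[t]$. If $h(0)\ne0$, then $w\mid h(0)$, which leaves few values of $w$. If $h(0)=0$, then $g(0)\ne0$, since otherwise $H$ would be a scalar multiple of its first variable. In this case $m\mid g(0)m'$. By (P1) this gives $u\mid g(0)u'$, which leaves few values of $u$.

Suppose finally that $H(m,m')=g(m')m+h(m')$. In the same way, either $w\mid h(0)\ne0$, or $g(0)\ne0$ and $m'\mid g(0)m$. The latter gives $v'\mid g(0)$, which leaves few values of $v'$. In the last two cases there are few edges, by \eqref{eq:determined}.

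We may thus take $M\lesssim X^{1/5}$. Together with \eqref{eq:mu}, Lemma~\ref{lem:incidence} gives \eqref{eq:local}. This completes the proof of Lemma~\ref{lem:three}. \qed

\section{Proof of Theorem \ref{thm:extremal}}\label{sec:extremal}

\begin{proof}[Proof of part (1)]
For the lower bound, take $\eta=1$, $f(2)=K(1;2)$, and $f(p)=K(\overline2;p)$ for odd $p$. Then $K(2p)=f(2p)$ for all odd $p$. If $p$ and $p+2$ are prime, then \eqref{eq:twist} and \eqref{eq:even} give
\[
K(p(p+2))=K(\overline2;p)\,K(-\overline2;p+2)=f(p(p+2)).
\]

For the upper bound, let $\eta$ and $f$ be arbitrary. View each $pq\in R_2(X)$ as an edge joining two primes not exceeding $X/2$. Delete the edges $p(p+2)$, and the $O(1)$ edges with both ends at most $B$. We claim that at most $\pi(X/2)$ edges remain.

If not, some connected component has more edges than vertices. It then contains an even cycle, or two odd cycles with exactly one common vertex, or two disjoint odd cycles joined by a path. Give the edges $m$ of this subgraph weights $\lambda_m$, alternately $\pm1$ around the cycles and $\pm2$ along the path, so that the weights at each vertex sum to zero. Then $\sum\lambda_m=0$ as well, and \eqref{eq:additive} gives $\sum\lambda_m\kappa(m)=0$.

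Let $p$ be the largest vertex of the subgraph, so that $p>B$. The positive weights at $p$ sum to $1$ or $2$. Take the component at $p$, and double it in the first case. We obtain
\[
\kappa_p(q_1)+\kappa_p(q_2)=\kappa_p(q_3)+\kappa_p(q_4),
\]
where the $q_i$ are neighbours of $p$ and $q_1\notin\{q_3,q_4\}$. By Lemma~\ref{lem:sidon}, two distinct neighbours $q,q'<p$ satisfy $q^2\equiv q'^2\pmod p$. Hence $q+q'=p$, and one of them is $p-2$. But the edge $(p-2)p$ was deleted, a contradiction.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $x>y$ be coprime positive integers of opposite parity. By \eqref{eq:twist} and \eqref{eq:even},
\[
K(x(x\pm y))=K(\overline y;x)K(\overline y;x\pm y),\qquad
K(y(x\pm y))=K(\overline x;y)K(\overline y;x\pm y).
\]
Therefore
\begin{equation}\label{eq:identity}
K(x(x+y))\,K(y(x-y))=K(x(x-y))\,K(y(x+y)).
\end{equation}

Fix coprime $g,h\in\Pi_{k-2}$ with $3\mid g$ and $2\mid h$, and put $Z=\sqrt X/(6gh)$. Consider the quadruples
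\[
(r,\ s,\ gr+hs,\ gr-hs),\qquad3hZ\le r\le4hZ,\quad Z\le s\le2Z.
\]
Their entries are distinct and at least $Z$. There is no local obstruction to all four being prime. Indeed, modulo a prime dividing $gh$ take $r\equiv s\equiv1$, and modulo any other prime take $s\equiv1$ and $gr\equiv2h$. The four linear forms are pairwise non-proportional, so the system has complexity at most $2$. Green and Tao \cite[Corollary 1.7]{GT10} proved the Hardy--Littlewood asymptotic formula for such systems. Hence there are $\gg Z^2/(\log Z)^4$ quadruples of primes.

Suppose that one entry equals a given prime $p\ge Z$. The other three are then non-constant linear polynomials in a parameter with $O(Z)$ values, and their pairwise resultants divide $2ghp$. The standard upper-bound sieve \cite[Theorem 2.2]{HR74} shows that $p$ occurs in $O(Z/(\log Z)^3)$ quadruples of primes. We can therefore select $J\gg\sqrt X/\log X$ pairwise disjoint quadruples of primes.

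Take $\eta=1$. To begin with, put $f(p)=1$ for $p\mid ghL_k$ and $f(p)=K(pL_k)$ for all other primes. Then $R_k(X)$ contains $\pi(X/L_k)-O(1)$ numbers of the form $pL_k$. For each selected quadruple put $x=gr$ and $y=hs$, and change three values of $f$:
\[
f(x\pm y)=\frac{K(x(x\pm y))}{f(r)},\qquad f(s)=\frac{K(y(x+y))}{f(x+y)}.
\]
Now $K$ and $f$ agree at $x(x+y)$, $x(x-y)$ and $y(x+y)$. By \eqref{eq:identity} they also agree at $y(x-y)$. These four numbers lie in $\Pi_k$, are at most $X$, and are not of the form $pL_k$. Each quadruple thus removes at most three elements from $R_k(X)$ and adds four. Hence $M_k(X)\ge\pi(X/L_k)+J-O(1)$.

The same construction with $k=3$, and with $1$ in place of $L_k$, gives $M(X)\ge\pi(X)+J-O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:primes}}\label{sec:primes}

By Lemmas~\ref{lem:two} and~\ref{lem:three}, the number of $m\in R(X)$ with $P^+(m)\le X^{3/5}$ is $\lesssim X^{3/5}$. Every other composite element has the form $m=pu$, with $p>X^{3/5}\ge p_f$ and $1<u<X^{2/5}$. Both $p$ and $pu$ lie in $R(X)$, so
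\[
F(u)=\kappa(pu)-\kappa(p).
\]
If the same $u$ also occurs with a second prime $p'$, then the identity for $p'$ shows that $F(u)$ has zero component at $p$. Hence $\kappa_p(u)=\kappa_p(1)$, and $p\mid u^n-1$ by \eqref{eq:inj}. Each $u$ therefore occurs with at most $n$ primes, and these moduli number $O(X^{2/5})$. \qed

\appendix

\section{Generalization}

Zhang \cite[Definition A.1]{Zha25} calls $\mathcal E(1;m)$ \emph{Kloostermanian}, with constant pair $(B;N)$, if a function $\mathcal E(t;m)$ has the following properties for square-free moduli.
\begin{enumerate}
\item $\mathcal E(t;m)$ lies in $\Q(\zeta_m)$, depends only on $t$ modulo $m$, and satisfies $\mathcal E(t;uv)=\mathcal E(t\overline v;u)\mathcal E(t\overline u;v)$ for coprime $u,v$.
\item $\mathcal E(t;p)\ne0$ whenever $p\nmid t$.
\item If $p>B$, $p\nmid t_1t_2$ and $\mathcal E(t_1;p)/\mathcal E(t_2;p)\in\Q$, then $t_1^N\equiv t_2^N\pmod p$.
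\end{enumerate}

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:primes} hold for every Kloostermanian function with constant pair $(B;N)$, with $N$ in place of $n$. The implied constants depend only on $B$, $N$ and $\eps$.
\end{theorem}

\begin{proof}
Replace $B$ by $\max\{B,N\}$. Properties (1) and (2) allow us to define $\kappa_p$ and $\kappa$ as before, and give \eqref{eq:additive}. Property (3) is \eqref{eq:inj}, and it implies \eqref{eq:principle}. Sections~\ref{sec:main} and~\ref{sec:primes} use no other information about the sums.
\end{proof}

\end{document}
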